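\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Bb}{\overline{B}{}^0}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\begin{document}

\begin{center}
{\LARGE\bf Decay order and basis-independent\\[2mm]
entanglement of $B^0\bar B^0$ pairs}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bf Abstract}\medskip

We test the $B^0\Bb$ pair from the $\Upsilon$(4S) against all
separable states at once, using the order in which the two decays
occur. We prove that four ordering ratios cannot all exceed 3 for a
separable pair, whatever the decay amplitudes, the channel efficiencies
and the time evolution of each meson. Published fits to flavour-tagged
$\psi K^0$ decays correspond to $4.9\pm0.3$. For standard single-meson
evolution we also derive a lower bound on a basis-independent EPR factor
$E$, and hence on the concurrence. Existing data give
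$E\geq0.81\pm0.09$. They exclude every separable state by 8 standard
deviations, and complete decoherence in any orthonormal basis by more
than 10.

\bigskip\noindent{\bf 1. Introduction}\medskip

Dass and Sarma \cite{DS}, following Bertlmann and Grimus \cite{BG1},
used dilepton data to test the coherence of the state
\begin{equation}
|\psi_0\rangle=\frac1{\sqrt2}\,|B^0\Bb-\Bb B^0\rangle
\ \propto\ |B_2B_1-B_1B_2\rangle , \label{wf}
\end{equation}
where $B_{1,2}$ are the mass eigenstates. They multiplied the
interference between the last two terms by a factor $E$ and found
$E=1.17\pm0.15$. Furry's hypothesis \cite{Furry} of spontaneous
factorization, $E=0$, was thus rejected by about 8 standard deviations.
They listed three limitations: the Weisskopf-Wigner approximation, the
$\Delta B=\Delta Q$ rule, and the neglect of the width difference.

A further limitation is that the result concerns one basis. Bertlmann
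and Grimus \cite{BG2} showed that the significance ranges from 8
standard deviations down to zero as the basis is varied. There is
therefore an unentangled ensemble which reproduces the time-integrated
dilepton ratio exactly. The strongest later test that we know of is the
time-dependent measurement by Belle \cite{Go}. It rejects factorization
in the flavour basis by 13 standard deviations, and gives
$\zeta=0.029\pm0.057$ for the decoherent fraction in that basis. This
result, like the limits on dissipative evolution \cite{diss}, refers to
a particular model. A Bell test is not available, because the
experimenter does not choose the decay times and channels \cite{noBell}.
Tomography of meson pairs has been proposed \cite{CHLW}, but it uses the
two decay times separately, and for $B_d$ it cannot be completed because
the width difference is too small. To our knowledge, the separable
states have not been excluded as a class.

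The aim of this note is to exclude them, and to bound the entanglement
without a model for the state. We use events with one flavour decay and
one decay to $\psi K_{S,L}$, and compare the two orders in which these
can occur. Ba\~nuls and Bernab\'eu proposed this comparison as a test of
time reversal, and BaBar carried it out \cite{Trev}. There the
entanglement is an input. Here it is deduced from the size of the
effect.

We obtain two inequalities. The first is free of the choice of basis and
of all three limitations listed in Ref.~\cite{DS}. The second assumes
the usual single-meson evolution and gives a quantitative bound. The
general idea that separable qubits obey tighter bounds than local hidden
variables do is well known \cite{RUS}, and was recently applied to
annihilation photons \cite{CSK}. The closest relative of our first
inequality is the criterion of Moroder and Gittsovich \cite{MG} for
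uncalibrated two-outcome qubit measurements. Ours does not need the
channels to form complete measurements, or their relative efficiencies
to be known.

\bigskip\noindent{\bf 2. Correlation without a choice of basis}\medskip

We treat each meson as a two-state system. A meson with unnormalized
density matrix $\rho(t)$ is recorded in a channel $\alpha$ at the rate
$\tr[M_\alpha\rho(t)]$. The $2\times2$ matrix $M_\alpha\geq0$ is
independent of time and is the same for both mesons. It includes the
decay amplitudes, the sum over unobserved particles, the efficiency and
any misidentification.

Let $N(\alpha,\beta)$ be the expected number of events in which the
earlier decay, at time $t$, is to $\alpha$ and the later one, at
$t+\tau$, is to $\beta$. The times may be restricted to any region that
is the same for all channels. Suppose that the pair is separable when
the first decay occurs, and that the survivor evolves without regard to
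the channel of that decay. Then
\begin{equation}
N(\alpha,\beta)=\sum_\lambda
\langle u_\lambda|M_\alpha|u_\lambda\rangle\,
\langle v_\lambda|M_\beta|v_\lambda\rangle . \label{sep}
\end{equation}
Here $u_\lambda$ and $v_\lambda$ are unnormalized states of the two
mesons at their decays. The sum, or integral, runs over the members of
the ensemble, the decay times, and the choice of which meson decays
first. No law of evolution has been assumed. Furry's hypothesis in any
basis, orthogonal or not, is a special case.

\medskip
{\it Ordering ratios}: Take any four channels, labelled by $j$ modulo 4.
We shall show that, if Eq.~(\ref{sep}) holds, the four inequalities
\begin{equation}
N(j,j+1)>3\,N(j+1,j),\qquad j=1,2,3,4, \label{four}
\end{equation}
cannot all be true. In terms of ratios,
\begin{equation}
\min_j R_j\leq3,\qquad R_j\equiv\frac{N(j,j+1)}{N(j+1,j)} .
\label{first}
\end{equation}

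Assume that all of (\ref{four}) hold. We first reduce the $M_j$ to rank
one. The expressions
\[
N(\alpha,2)-3N(2,\alpha),\qquad N(4,\alpha)-3N(\alpha,4)
\]
are linear in $M_\alpha$. By (\ref{four}), both are positive for
$\alpha=1$ and negative for $\alpha=3$. They therefore stay positive if
$M_1$ is replaced by $M_1-\xi M_3$ with $\xi\geq0$, and the other two
inequalities do not involve $M_1$. Choose the largest $\xi$ for which
$M_1-\xi M_3\geq0$. The new $M_1$ is singular, and it is not zero since
the two expressions are positive. Doing the same in turn for $j=2,3,4$,
we arrive at $\langle u|M_j|u\rangle=|L_j(u)|^2$, with $L_j$ linear in
$u$.

Strict inequalities survive small changes, so we may suppose that no two
$L_j$ are proportional. Rescaling an $L_j$ does not affect (\ref{four}).
Up to such rescalings and a linear change of the coordinates
$(u_1,u_2)$, four such forms are fixed by their cross-ratio
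$d_{12}d_{34}/(d_{23}d_{41})$, where $d_{jk}=\det(L_j,L_k)$. We may thus
take
\begin{equation}
L_{1,3}=c\,u_1\pm s\,u_2,\qquad L_{2,4}=s\,u_1\pm c\,u_2
\end{equation}
with complex $c$ and $s$, because their cross-ratio
$(c^2-s^2)^2/(c^2+s^2)^2$ takes every required value.

For one term of Eq.~(\ref{sep}) define
\[
g_\pm=u_1v_2\pm u_2v_1,\quad h_\pm=u_1v_1\pm u_2v_2,\quad
\mu=\frac{c^2+s^2}2,\quad \nu=\frac{c^2-s^2}2 ,
\]
so that $h_+^2-h_-^2=g_+^2-g_-^2$ and $c^2s^2=\mu^2-\nu^2$. The
amplitudes $F_j=L_j(u)L_{j+1}(v)$ are
\begin{equation}
F_{1,3}=cs\,h_+\pm(\mu g_++\nu g_-),\qquad
F_{2,4}=cs\,h_-\pm(\nu g_+-\mu g_-).
\end{equation}
The amplitudes $G_j=L_{j+1}(u)L_j(v)$ for the opposite order follow from
$g_-\to-g_-$. Hence
\begin{align}
\frac14\sum_j\left(3|G_j|^2-|F_j|^2\right)
={}&|\mu^2-\nu^2|\left(|h_+|^2+|h_-|^2\right)\nonumber\\
&+\left(|\mu|^2+|\nu|^2\right)\left(|g_+|^2+|g_-|^2\right)\nonumber\\
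&+8\,\im(\mu\nu^*)\,\im(g_+g_-^*). \label{ident}
\end{align}
Any two complex numbers satisfy
\[
|X|^2+|Y|^2\geq|X^2-Y^2|=|(X-Y)(X+Y)^*|\geq2\,|\im(XY^*)| .
\]
In particular $|h_+|^2+|h_-|^2\geq|g_+^2-g_-^2|\geq2|\im(g_+g_-^*)|$.
Each of the first two terms in Eq.~(\ref{ident}) is therefore at least
$4|\im(\mu\nu^*)\,\im(g_+g_-^*)|$, and the total is non-negative.
Summing over $\lambda$ gives $\sum_jN(j,j+1)\leq3\sum_jN(j+1,j)$. This
contradicts (\ref{four}) and proves (\ref{first}).

The channels we shall use are
\begin{equation}
(1,2,3,4)=(\ell^+,\ K_S,\ \ell^-,\ K_L), \label{cycle}
\end{equation}
where $\ell^+$ ($\ell^-$) denotes a $B^0$ ($\Bb$) tag and $K_{S,L}$
stands for $\psi K_{S,L}$.

\medskip
{\it A basis-independent EPR factor}: For a quantitative statement we
now adopt the Weisskopf-Wigner evolution with $CPT$ invariance, no $CP$
violation in mixing, and equal widths $\Gamma$. We write
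$\omega=m_2-m_1$ and $x=\omega/\Gamma$. The initial density matrix
$\varrho$ of the pair is arbitrary, and we define
\begin{equation}
E=2f-1,\qquad f=\langle\psi_0|\varrho|\psi_0\rangle . \label{Edef}
\end{equation}
If the interference in any orthonormal basis is multiplied by $1-\zeta$,
then $f=1-\zeta/2$. Thus $E$ reduces to the parameter of Ref.~\cite{DS},
and to the $1-\zeta$ of Refs.~\cite{BG1,BG2,Go}, each within its own
model.

It also bounds the concurrence $\mathcal C$, by a known argument
\cite{conc}. A pure state with Schmidt coefficients $c_1,c_2$ has
$\mathcal C=2c_1c_2$ and $f\leq(c_1+c_2)^2/2=(1+\mathcal C)/2$.
Averaging over the best decomposition of $\varrho$ gives
\begin{equation}
\mathcal C\geq E . \label{conc}
\end{equation}
All separable states therefore have $E\leq0$.

Let $\sigma_z$ distinguish $B_1$ from $B_2$, and $\sigma_x$ distinguish
$B^0$ from $\Bb$. With the evolution included, the decay matrices are
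$e^{-\Gamma t}$ times
\begin{equation}
M_{\ell^\pm}\propto1\pm D\,\mathbf m(t)\cdot\boldsymbol\sigma,\qquad
M_{K_{S,L}}\propto1\pm\mathbf n(t)\cdot\boldsymbol\sigma .
\label{effects}
\end{equation}
The vectors $\mathbf m(t)$ and $\mathbf n(t)$ are $(1,0,0)$ and
$(C,S,n_z)$ rotated through $\omega t$ about the $z$ axis. Here
$0<D\leq1$ is the dilution due to wrong tags, $S>0$ and $C$ are the
usual $CP$ parameters of $\psi K_S$, and $n_z^2\leq1-S^2$. We neglect
$CP$ violation in the kaon system and wrong-strangeness decays.

The experiments do not distinguish the two hemispheres, so we may
average $\varrho$ over the exchange of the mesons. This leaves $f$
unchanged and splits $\varrho$ into a singlet and a triplet block. The
triplet states $|k\rangle=(\sigma_k\otimes1)|\psi_0\rangle$ obey
\[
\langle k|\sigma_i\otimes\sigma_j|l\rangle
=\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}.
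\]
In this basis the real part of the triplet block is a non-negative
matrix of trace $1-f$. Diagonalizing it, we find for the correlation
matrix $T_{ij}=\langle\sigma_i\otimes\sigma_j\rangle$
\begin{equation}
-T_{ij}=E\,\delta_{ij}+(1-E)\,\langle e_ie_j\rangle_e . \label{T}
\end{equation}
The average is over some distribution of unit vectors
$\mathbf e=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$. The
single-meson polarization $\mathbf P$ comes from the triplet block
alone, so $|\mathbf P|\leq1-f=(1-E)/2$.

At fixed $\tau$ the earlier time $t$ is averaged with the weight
$2\Gamma e^{-2\Gamma t}$. This turns $e^{i\omega t}$ into
$(1-ix/2)^{-1}$ and $e^{2i\omega t}$ into $(1-ix)^{-1}$. With
$\gamma=\omega t-\phi$ we have
\[
\mathbf e\cdot\mathbf m=\sin\theta\cos\gamma,\qquad
\mathbf e\cdot\mathbf n=\sin\theta\,(C\cos\gamma-S\sin\gamma)
+n_z\cos\theta .
\]
The asymmetry between unlike and like flavours, corrected for wrong
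tags, is the average of $-\mathbf m(t)\,T\,\mathbf m(t+\tau)$:
\begin{equation}
A(\tau)=E\cos\omega\tau+\frac{1-E}2\left\langle\sin^2\theta
\left[\cos\omega\tau+\re\frac{e^{i\omega\tau-2i\phi}}{1-ix}\right]
\right\rangle_e . \label{A}
\end{equation}
Its time average is $E/(1+x^2)$ for $\theta=0$, as in Ref.~\cite{DS}.
For $\theta=\pi/2$ and $\tan\phi=x$ it is $1/(1+x^2)$ for every $E$,
which is the insensitive basis of Ref.~\cite{BG2}.

Next define, at fixed $\tau$, the ordering asymmetry
\begin{equation}
a_S=\frac{N(\ell^+,K_S)-N(K_S,\ell^+)+N(K_S,\ell^-)-N(\ell^-,K_S)}
{N(\ell^+,K_S)+N(K_S,\ell^+)+N(K_S,\ell^-)+N(\ell^-,K_S)} ,
\end{equation}
and define $a_L$ by $K_S\to K_L$ and $\ell^+\leftrightarrow\ell^-$. The
two denominators are proportional to $1\pm\kappa$, where $\kappa$ is the
average of $\mathbf P\cdot[\mathbf n(t)+\mathbf n(t+\tau)]/2$. The terms
in $\mathbf P\cdot\mathbf m$ have opposite signs in the two numerators.
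The polarization therefore cancels from
\begin{equation}
a=\tfrac12(1+\kappa)\,a_S+\tfrac12(1-\kappa)\,a_L,\qquad
|\kappa|\leq\tfrac12(1-E). \label{kappa}
\end{equation}
What remains is the average of
$\frac D2[\mathbf m(t)\,T\,\mathbf n(t+\tau)
-\mathbf m(t+\tau)\,T\,\mathbf n(t)]$, namely
\begin{align}
\frac{a(\tau)}D=ES\sin\omega\tau+\frac{1-E}2\Big\langle&
S\sin^2\theta\,\sin\omega\tau\nonumber\\
&+n_z\sin\theta\cos\theta\;
\re\frac{e^{-i\phi}(e^{i\omega\tau}-1)}{1-ix/2}\Big\rangle_e .
\label{a}
\end{align}

We evaluate this at $\tau_*=\pi/2\omega$. There the state (\ref{wf})
gives $R_j=(1+DS)/(1-DS)$ for all four ratios of the cycle
(\ref{cycle}). The Furry ensemble with $\theta=\pi/2$ and uniform $\phi$
has half the asymmetry, and for $D=S=1$ it gives $R_j=3$. The constant
in (\ref{first}) is thus the best possible.

The two asymmetries are least sensitive to different directions
$\mathbf e$, so it is useful to add them. Let $\bar A$ and $z$ be the
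averages of $A(\tau)$ and $e^{i\omega\tau}$ over a window in $\tau$,
with the weight $e^{-\Gamma\tau}$. With $a_{S,L}$ taken at $\tau_*$, put
\begin{equation}
W=\tfrac12(a_S+a_L)+\bar A,\qquad \epsilon=\tfrac14|a_S-a_L| .
\end{equation}
Equation~(\ref{kappa}) gives $\frac12(a_S+a_L)\leq a+(1-E)\epsilon$. For
positive $a_S$ and $a_L$, as observed, we also have $a\leq a/D$, so the
true dilution is not needed. Bounding the $\phi$-dependent terms of
Eqs.~(\ref{A}) and (\ref{a}) by their moduli, we get
\[
W\leq E\,W_0+(1-E)\left[\left\langle k\sin^2\theta
+k'|\sin\theta\cos\theta|\right\rangle_e+\epsilon\right],
\]
where
\begin{equation}
W_0=S+\re\,z,\qquad k=\frac{W_0}2+\frac{|z|}{2\sqrt{1+x^2}},\qquad
k'=\sqrt{\frac{2(1-S^2)}{4+x^2}} .
\end{equation}
The function of $\theta$ in the average has the maximum
\begin{equation}
W_1=\tfrac12\left(k+\sqrt{k^2+k'^2}\right).
\end{equation}
Provided $W_0>W_1+\epsilon$, we conclude that for every initial state
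\begin{equation}
\mathcal C\ \geq\ E\ \geq\ \frac{W-W_1-\epsilon}{W_0-W_1-\epsilon}\, .
\label{master}
\end{equation}
In particular, separability requires $W\leq W_1+\epsilon$.

\bigskip\noindent{\bf 3. Experimental information}\medskip

We take the single-meson parameters from the LHC, where no coherent pair
is assumed. The values $\Delta\Gamma/\Gamma=-0.001\pm0.014$ \cite{ATLAS}
and $a_{\rm sl}=-0.0002\pm0.0036$ \cite{asl} support the approximations
made for Eq.~(\ref{master}). From LHCb \cite{LHCb} we use
\begin{equation}
\omega=0.505\ {\rm ps}^{-1},\qquad 1/\Gamma=1.524\ {\rm ps},\qquad
S=0.717\pm0.015 .
\end{equation}
Thus $x=0.770$ and $\tau_*=3.1$ ps, with negligible errors. Statistical
and systematic errors are added in quadrature, and different
measurements are treated as independent and Gaussian.

At the $\Upsilon$(4S), the tagged $\psi K_{S,L}$ distributions are
fitted to
\begin{equation}
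e^{-\Gamma|\Delta t|}\left[1\pm q\hat D\,
(\hat S\sin\omega\Delta t-\hat C\cos\omega\Delta t)\right],
\label{fit}
\end{equation}
where $q=\pm1$ is the tag and $\Delta t=t_{\psi K}-t_{\rm tag}$. The
fitted $\hat C$ are consistent with zero. The results for $\hat S$ are:
\begin{center}
\begin{tabular}{lccc}
\hline
 & $J/\psi K_S$ & $J/\psi K_L$ & all modes\\ \hline
BaBar \cite{BaBar} & $0.657\pm0.038$ & $0.694\pm0.068$ & $0.687\pm0.030$\\
Belle \cite{Belle} & $0.670\pm0.032$ & $0.642\pm0.051$ & $0.667\pm0.026$\\
Belle II \cite{B2a} & $0.724\pm0.036$ & & \\
Belle II \cite{B2b} & & & $0.735\pm0.025$\\ \hline
weighted mean & $0.683\pm0.020$ & $0.661\pm0.041$ & $0.698\pm0.016$\\
\hline
\end{tabular}
\end{center}

It would be circular to use $\hat S$ itself as the ordering asymmetry.
The dilution $\hat D$ is calibrated on flavour oscillations under the
assumption of Eq.~(\ref{wf}). A uniform loss of correlation would be
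counted as mistagging and would leave $\hat S$ unchanged. What the
events determine is the product $\hat D\hat S$, and we use only that. We
take $\hat S$ to be common to all tag categories, as the fits do, and to
the three detectors. For $\hat D$ we take the lepton tag of BaBar, whose
fitted mistag rate $(2.8\pm0.3)\%$ \cite{BaBar} gives
$\hat D=0.944\pm0.006$. (The difference between its $B^0$ and $\Bb$
mistag rates, $(0.3\pm0.5)\%$, is negligible here.) Then
\begin{equation}
a_S=0.645\pm0.020,\qquad a_L=0.624\pm0.039, \label{aSL}
\end{equation}
while the fits with one amplitude for all modes give
\begin{equation}
a_S=a_L=0.659\pm0.015 . \label{aall}
\end{equation}

Equation~(\ref{aall}) corresponds to
\begin{equation}
R_j=4.9\pm0.3,\qquad j=1,\dots,4 . \label{result1}
\end{equation}
The limit $R_j=3$ is an asymmetry of $\frac12$, which (\ref{aall})
exceeds by 10 standard deviations. Inequality (\ref{first}) is exact,
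but this significance is conditional. It takes the fitted curves
(\ref{fit}), with their shape and symmetries, as an empirical
description of the data near $\tau_*$. If the $K_S$ and $K_L$ amplitudes
are kept independent, the excess is 7 standard deviations for $a_S$ and
3.2 for $a_L$, and the smaller figure applies. A direct count of the
eight event classes in a window around $\tau_*$ would remove the
dependence on the fitted shape.

Equation~(\ref{master}) does not need the true distribution to have the
shape (\ref{fit}). Consider a likelihood fit of the sine amplitude
$\hat a$, leaving aside resolution and background. Summing its
likelihood equation over $q$ and the sign of $\Delta t$ gives
\begin{equation}
\hat a=\frac{\langle w\,a(\tau)\sin\omega\tau\rangle_\tau}
{\langle w\sin^2\omega\tau\rangle_\tau},\qquad
w=\frac1{1-\hat a^2\sin^2\omega\tau}, \label{ML}
\end{equation}
where the average has the weight $\Gamma e^{-\Gamma\tau}$. We use one
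$w$ for $K_S$ and $K_L$, whose fitted amplitudes agree; these amplitudes
then obey Eq.~(\ref{kappa}) with an averaged $\kappa$. Inserting
Eq.~(\ref{a}) into (\ref{ML}) reproduces $a(\tau_*)$, except that
$e^{i\omega\tau_*}-1=i-1$ becomes $i-b$, with
\[
b=\frac{\langle w\,(1-\cos\omega\tau)\sin\omega\tau\rangle_\tau}
{\langle w\sin^2\omega\tau\rangle_\tau}.
\]
Since $|b|\leq1$, the bound holds for the fitted amplitudes as
well.\footnote{We need $\langle wJ_\pm\rangle_\tau\geq0$ for
$J_\pm=\sin\omega\tau\,[\sin\omega\tau\pm(1-\cos\omega\tau)]$.
Elementary integration at $x=0.770$ gives
$\langle J_-\rangle_\tau=0.097$. The region where $J_-<0$ is
$\pi/2<\omega\tau<\pi$ (mod $2\pi$), and it contributes $-0.045$.
Likewise $\langle J_+\rangle_\tau=0.61$, with a negative part smaller
than $e^{-\pi/x}=0.017$ in size. For $\hat a^2\leq\frac12$ we have
$1\leq w\leq2$, so both weighted averages stay positive.}

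For $\bar A$ we use the window $\tau<1$ ps, where the unfolded Belle
data \cite{Go} are most precise. Its two bins have $A=1.013\pm0.028$ and
$0.916\pm0.022$, with weights 0.581 and 0.419. The mistag correction in
these data comes from simulation, and the errors include Belle's
estimate of the model dependence of the unfolding. We add the two errors
linearly, which covers any correlation between the bins:
\begin{equation}
\bar A=0.972\pm0.026 .
\end{equation}
For this window $z=0.965+0.221\,i$, so that $k=1.233$, $k'=0.460$ and
\begin{equation}
W_0=1.682\pm0.015,\qquad W_1=1.274\pm0.006 .
\end{equation}

With Eq.~(\ref{aSL}) we find $W=1.607\pm0.034$ and $\epsilon=0.005$.
Allowing for the dependence of $\epsilon$ on $a_S$ and $a_L$,
\begin{equation}
W-W_1-\epsilon=0.33\pm0.04 .
\end{equation}
Every separable state is therefore at least 8 standard deviations from
the data. Equation~(\ref{master}) gives
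\begin{equation}
\mathcal C\geq E\geq0.81\pm0.09 , \label{result2}
\end{equation}
or $E>0.66$ at 95\% confidence level. Even for the state (\ref{wf}) the
bound would fall short of 1, because it counts real wrong tags as lost
correlation.

Furry's hypothesis in an orthonormal basis, and any mixture of such
hypotheses, has $\mathbf P=0$ and hence $a_S=a_L$. For all states with
$\mathbf P=0$ we may use Eq.~(\ref{aall}), which gives
$W=1.631\pm0.030$ and
\begin{equation}
E\geq0.88\pm0.08 . \label{result3}
\end{equation}
Here $W$ exceeds $W_1$ by 11.8 standard deviations. The three
measurements behind Eq.~(\ref{aall}) have $\chi^2=3.7$. Enlarging the
error of their mean by $\sqrt{\chi^2/2}$ lowers this figure to 10.8, and
the significance of Eq.~(\ref{result1}) to 7.8.

These numbers may be compared with the earlier ones. If the basis of
decoherence is known in advance, a dedicated fit is more precise: the
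Belle result amounts to $E=0.97\pm0.06$ for $\mathbf e$ along the
flavour axis. Equation~(\ref{result3}) gives $\zeta\leq0.12\pm0.08$ in
all orthonormal bases together, including the one in which
Ref.~\cite{BG2} found no constraint. The ordering asymmetry is important
for this. By Eq.~(\ref{A}) a separable state can reach $\bar A=0.874$,
which is only 3.8 standard deviations below the measured value.

\bigskip\noindent{\bf 4. Summary}\medskip

The order of the two decays tests the entanglement of a $B^0\Bb$ pair
without reference to a basis. Separable pairs obey the sharp bound
(\ref{first}). Its proof needs neither the Weisskopf-Wigner
approximation, nor the $\Delta B=\Delta Q$ rule, nor $CPT$ invariance,
nor a small width difference. The published fits violate it, as
Eq.~(\ref{result1}) shows. With standard single-meson evolution,
Eq.~(\ref{master}) bounds the EPR factor and the concurrence of an
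arbitrary state. The result, Eq.~(\ref{result2}), extends to all
separable states the 8 standard deviations that Ref.~\cite{DS} obtained
for one of them.

Three qualifications remain. (i) Each meson is taken to be a two-state
quantum system with time-independent decay matrices, so general local
hidden-variable theories are not tested. (ii) The quantitative bound,
unlike (\ref{first}), uses the standard mixing and decay matrices of
Eq.~(\ref{effects}). (iii) The numbers come from published fits and
unfolded data. They inherit the experiments' treatment of resolution and
background, and assume a common $\hat S$ for all tag categories.

\begin{thebibliography}{99}
\bibitem{DS} G.V. Dass and K.V.L. Sarma, Eur. Phys. J. C 5 (1998) 283,
hep-ph/9709249.
\bibitem{BG1} R.A. Bertlmann and W. Grimus, Phys. Lett. B 392 (1997) 426.
\bibitem{Furry} W.H. Furry, Phys. Rev. 49 (1936) 393.
\bibitem{BG2} R.A. Bertlmann and W. Grimus, Phys. Rev. D 58 (1998)
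034014, hep-ph/9710236.
\bibitem{Go} A. Go et al. (Belle), Phys. Rev. Lett. 99 (2007) 131802,
quant-ph/0702267.
\bibitem{diss} R.A. Bertlmann and W. Grimus, Phys. Rev. D 64 (2001)
056004, hep-ph/0101160; A.K. Alok et al., JHEP 05 (2024) 124.
\bibitem{noBell} R.A. Bertlmann, A. Bramon, G. Garbarino and B.C.
Hiesmayr, Phys. Lett. A 332 (2004) 355; A. Bramon, R. Escribano and
G. Garbarino, quant-ph/0410122. For a restricted class of local models
see T. Ichikawa, S. Tamura and I. Tsutsui, arXiv:0805.3632.
\bibitem{CHLW} K. Cheng, T. Han, M. Low and T.A. Wu, arXiv:2507.12513.
\bibitem{Trev} M.C. Ba\~nuls and J. Bernab\'eu, Phys. Lett. B 464 (1999)
117; J.P. Lees et al. (BaBar), Phys. Rev. Lett. 109 (2012) 211801.
\bibitem{RUS} S.M. Roy, Phys. Rev. Lett. 94 (2005) 010402; J. Uffink and
M. Seevinck, Phys. Lett. A 372 (2008) 1205.
\bibitem{CSK} P. Czapla, T. Sowi\'nski and J. Ko{\l}ody\'nski,
arXiv:2611.37701.
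\bibitem{MG} T. Moroder and O. Gittsovich, Phys. Rev. A 85 (2012)
032301, arXiv:1111.5874.
\bibitem{conc} C.H. Bennett, D.P. DiVincenzo, J.A. Smolin and W.K.
Wootters, Phys. Rev. A 54 (1996) 3824; W.K. Wootters, Phys. Rev. Lett.
80 (1998) 2245. For the relation $\mathcal C=1-\zeta$ in the mass-basis
model see R.A. Bertlmann, K. Durstberger and B.C. Hiesmayr, Phys. Rev. A
68 (2003) 012111.
\bibitem{ATLAS} ATLAS Collaboration, JHEP 06 (2016) 081.
\bibitem{asl} LHCb Collaboration, Phys. Rev. Lett. 114 (2015) 041601.
\bibitem{LHCb} LHCb Collaboration, Eur. Phys. J. C 76 (2016) 412 (mass
difference); JHEP 04 (2014) 114 (lifetime); Phys. Rev. Lett. 132 (2024)
021801 ($S$).
\bibitem{BaBar} B. Aubert et al. (BaBar), Phys. Rev. D 79 (2009) 072009,
arXiv:0902.1708.
\bibitem{Belle} I. Adachi et al. (Belle), Phys. Rev. Lett. 108 (2012)
171802.
\bibitem{B2a} I. Adachi et al. (Belle II), arXiv:2402.17260.
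\bibitem{B2b} M. Abumusabh et al. (Belle II), arXiv:2612.04684.
\end{thebibliography}

\end{document}
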